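\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\Lop}{\mathcal L}
\newcommand{\sa}{\mathfrak a}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\title{Non-spectral traces on operator ideals over Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
On a quasi-Banach ideal of Hilbert space operators, every trace is a function of the eigenvalues. We show that this fails over the class of all Banach spaces for every quasi-Banach ideal defined by approximation numbers, unless the ideal has no nonzero trace at all. Each such ideal either is traceless or carries a nonzero trace that vanishes on all Hilbert spaces, and we determine which case occurs. We also construct bounded traces taking arbitrarily prescribed bounded values at $\diag(1/n)$ acting on $\ell_p$, $1\le p\le2$. In the other direction, the spectral trace formulas of Hilbert space theory define traces on every operator ideal of the corresponding Lorentz eigenvalue type, with no topology assumed on the ideal.
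\end{abstract}
\maketitle

\section{Introduction and main results}
Two facts govern traces on a quasi-Banach ideal of Hilbert space operators. First, a trace evaluated at the diagonal operator formed from the eigenvalues of $T$ is additive in $T$. Second, every trace is obtained in this way. This extension of Lidskii's formula is due to Kalton \cite{Kalton} and Dykema and Kalton \cite{DK}. In Pietsch's programme for ideals over the class of all Banach spaces \cite{Pietsch2023}, the first fact was recently established for the weak Weyl and weak entropy ideals \cite{APRS,NPS}. We prove that it holds in general. Our main result is that the second fact fails on every quasi-Banach ideal defined by approximation numbers that has a nonzero trace.

Let $\K=\R$ or $\C$. We write $\Lop(X,Y)$ for the bounded operators between Banach spaces over $\K$, and $\tr$ for the usual trace of a finite-rank operator. A \emph{trace} on an operator ideal $\A$ consists of linear functionals $\tau_X\colon\A(X,X)\to\K$, one for each Banach space $X$, such that
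\begin{equation}\label{eq:trace}
 \tau_X(BA)=\tau_Y(AB)\qquad(A\in\A(X,Y),\ B\in\Lop(Y,X)).
\end{equation}
Such a family is invariant under similarity and additive on finite direct sums. It is \emph{singular} if it annihilates the finite-rank operators.

For a Riesz operator $T$, let $\lambda(T)=(\lambda_n(T))_{n\ge1}$ list the nonzero eigenvalues with algebraic multiplicity, in order of nonincreasing modulus, followed by zeros if necessary. Real operators are complexified first. We call a trace \emph{spectral} if $\tau_X(T)$ depends only on $\lambda(T)$. Traces that are spectral in the sense of \cite{APRS,Pietsch2023} have this property.

A \emph{quasi-Banach sequence ideal} is a nonzero quasi-Banach space $\sa\subset c_0$ such that $y\in\sa$ and $x^*\le y^*$ imply $x\in\sa$ and $\norm x_\sa\le\norm y_\sa$. Here $x^*$ is the nonincreasing rearrangement of $|x|$. Let $\sa^\downarrow$ denote the nonnegative nonincreasing members of $\sa$. The associated \emph{approximation ideal} is
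\begin{gather*}
 \A_\sa(X,Y)=\{T\in\Lop(X,Y):(a_n(T))_{n\ge1}\in\sa\},\\
 a_n(T)=\inf\{\norm{T-F}:\rank F<n\}.
\end{gather*}
We write $\A_p$ and $\A_{p,\infty}$ when $\sa=\ell_p$ and $\sa=\ell_{p,\infty}$. A trace on $\A_{p,\infty}$ is \emph{bounded} if $|\tau_X(T)|\le C\norm T_{p,\infty}$ with $C$ independent of $X$, where $\norm T_{p,\infty}=\sup_n n^{1/p}a_n(T)$.

Singular traces on Hilbert space originate with Dixmier \cite{Dixmier}. By \cite{DFWW}, the component $\A_\sa(\ell_2,\ell_2)$ has a nonzero trace exactly when condition (ii) below holds. Pietsch's dyadic representations extend traces from this component to $\A_\sa$; see \cite{Pietsch2017,Pietsch2023}.

Two kinds of non-spectral behaviour were known. Non-spectral traces exist on certain Hilbert space ideals \cite{SZ}, none of which is quasi-Banach. Pietsch also derived from the Argyros--Haydon space a singular trace that is nonzero at an infinite-dimensional identity \cite{Pietsch2023}. That trace vanishes on reflexive spaces, and its extension in \cite{NPS} vanishes on all compact operators. We know of no earlier non-spectral trace on an ideal $\A_\sa$.

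\begin{maintheorem}\label{thm:A}
For a quasi-Banach sequence ideal $\sa$ over $\R$ or $\C$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\A_\sa$ has a nonzero trace.
\item[(ii)] There is $x\in\sa^\downarrow$ with $\big(\frac1n(x_1+\dots+x_n)\big)_{n\ge1}\notin\sa$.
\item[(iii)] $\A_\sa$ has a singular non-spectral trace $\tau$ such that $\tau_H=0$ for every Hilbert space $H$.
\end{enumerate}
For $\sa=\ell_{p,\infty}$ with $0<p\le1$, the trace in \textup{(iii)} can be chosen bounded.
\end{maintheorem}

Thus a nonzero trace on $\A_\sa$ is never the only extension of its Hilbert space component. For example, each $\A_p$ with $0<p<1$ has a nonzero singular trace, although the Schatten class $S_p$ has only the multiples of the usual trace \cite{Anderson}. The implication (i)$\Rightarrow$(ii) is a form of \cite[Theorem~B]{NPS}; we include its short proof.

On the weak ideal of order one, non-spectral traces already appear on classical spaces, and they measure the geometry of the space. Let $D$ be the diagonal operator with entries $1/n$. Let $M[0,1]$ be the space of $\K$-valued Borel measures on $[0,1]$ with the variation norm, and let $\delta_t$ be the Dirac measure at $t$.

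\begin{maintheorem}\label{thm:B}
There are linear maps $\mu_X\colon\A_{1,\infty}(X,X)\to M[0,1]$ which satisfy \eqref{eq:trace}, vanish on finite-rank operators, obey $\norm{\mu_X(T)}\le C\norm T_{1,\infty}$ with an absolute constant $C$, and have the following properties.
\begin{enumerate}
\item[(a)] If $H$ is a Hilbert space, $\mu_H(T)$ is a multiple of $\delta_0$.
\item[(b)] $\mu_{\ell_p}(D)=\delta_{|1/p-1/2|}$ for $1\le p\le\infty$.
\item[(c)] If $\K=\C$, $1<p<\infty$ and $p\ne2$, then $\mu_{\ell_p}(Q)\ne0$ for some quasinilpotent $Q\in\A_{1,\infty}(\ell_p,\ell_p)$.
\end{enumerate}
In particular, for every bounded function $\phi\colon[1,2]\to\K$ there is a bounded singular trace on $\A_{1,\infty}$ with $\tau_{\ell_p}(D)=\phi(p)$ for all $1\le p\le2$.
\end{maintheorem}

We now turn to the existence of spectral traces. Call $\sa$ \emph{regular} if, for some $r>0$, every $y$ in the pointwise closure of the convex hull of $\{|x|^r:\norm x_\sa\le1\}$ satisfies $y^{1/r}\in\sa$. Banach sequence ideals with the Fatou property are regular, with $r=1$. So is each Lorentz space $\ell_{p,q}$ with $0<p<\infty$ and $0<q\le\infty$, with $r<\min\{p,q\}$.

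\begin{maintheorem}\label{thm:C}
Let $\sa$ be a regular quasi-Banach sequence ideal over $\C$. Let $\varphi$ be a linear functional on $\A_\sa(\ell_2,\ell_2)$ that vanishes on commutators with bounded operators. If $\mathcal V$ is a complex linear space of Riesz operators on a Banach space and $\lambda(T)\in\sa$ for all $T\in\mathcal V$, then
\[
 T\longmapsto\varphi(\diag\lambda(T))
\]
is linear on $\mathcal V$. This formula therefore defines a spectral trace on every operator ideal whose endomorphisms are Riesz operators with eigenvalue sequences in $\sa$.
\end{maintheorem}

For $\sa=\ell_1$, this removes the quasi-norm from White's theorem \cite{White} that the sum of the eigenvalues is a trace on quasi-Banach ideals of eigenvalue type $\ell_1$. For $\sa=\ell_{1,\infty}$, it contains the existence of spectral traces on the complex weak Weyl and weak entropy ideals \cite{APRS,NPS}.

The proof of Theorem~\ref{thm:A} replaces $\tr$, in Pietsch's dyadic method, by a functional that sees only the copies of one space $G$ inside the range of an operator. The space $G$ is a random space with few operators, of the kind introduced by Gluskin \cite{Gluskin} and Szarek \cite{Szarek}. Mankiewicz \cite{Mankiewicz} used such spaces to construct characters of $\Lop(X,X)$ for one particular $X$. Here the functional has to be almost linear and almost cyclic on all spaces at once. We achieve this with determinants of maximal modulus, a device also used in low-rank matrix approximation \cite{GT}.

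Theorem~\ref{thm:B} compares the John and L\"owner ellipsoids by an estimate in the spirit of the Rochberg--Weiss commutator theorem \cite{RW}. Theorem~\ref{thm:C} combines a uniform boundedness principle for eigenvalues with Kalton's plurisubharmonic functionals \cite{Kalton}. The cutoff function in its proof comes from \cite{APRS}, and spherical means in $\C^2$ are used for the same purpose in \cite{NPS}.

\section{Auxiliary results}
For a matrix, $\norm\cdot_1$, $\norm\cdot_2$ and $\norm\cdot_\infty$ denote the Euclidean trace, Hilbert--Schmidt and operator norms. Statements like the first lemma are known for Gluskin spaces; we prove the version that we need.

\begin{lemma}\label{lem:rigid}
For every $\delta>0$ and all sufficiently large $n$, there is a normed space $G=(\K^n,\norm\cdot_G)$ such that
\begin{equation}\label{eq:rigid}
 \norm{U-\tfrac1n\tr(U)I}_1\le\delta n\norm{U}_{\Lop(G,G)}\qquad(U\in\Lop(G,G)).
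\end{equation}
\end{lemma}
\begin{proof}
It is enough to obtain \eqref{eq:rigid} with an absolute multiple of $\delta$, where $\delta<1$. Let $\K=\R$ and $N=n^3$. Take independent centred Gaussian vectors $g_1,\dots,g_N$ with covariance $I/n$, and put $K=\frac nN\sum_ig_ig_i^{\mathsf T}$. We have $\mathbb P(|g_i|>2)\le e^{-n/2}$ and $\mathbb E\norm{K-I}_2^2=n(n+1)/N$. Hence, with probability tending to one,
\begin{equation}\label{eq:event}
 \max_i|g_i|\le2,\qquad\norm{K-I}_\infty\le1/16.
\end{equation}
For $A$ in the set $\mathcal N=\{A:A^2=0,\ \norm A_\infty\le1\}$, put
\[
 \Phi(A)=\frac1N\sum_i\min\Big\{4,\max_j|g_j^{\mathsf T}Ag_i|\Big\}.
\]
Fix $A\in\mathcal N$ and let $P$ be the orthogonal projection onto its range, so that $A=PA(I-P)$. Condition on the vectors $Pg_j$, assuming that they have length at most $2$. They are independent of the vectors $(I-P)g_i$. The terms of $\Phi(A)$ are then independent, lie in $[0,4]$, and have mean at most $2\sqrt{2\log(2N)/n}$, which is at most $\delta$ for large $n$. By Hoeffding's inequality,
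\[
 \mathbb P\big(\Phi(A)>2\delta,\ \max_i|g_i|\le2\big)\le e^{-N\delta^2/8}.
\]
The set $\mathcal N$ contains a $\delta$-net for $\norm\cdot_\infty$ with at most $(3/\delta)^{n^2}$ points. Under \eqref{eq:event}, the truncation at $4$ has no effect and $\Phi$ is $4$-Lipschitz. For large $n$ we can therefore fix the $g_i$ so that \eqref{eq:event} holds and $\Phi\le6\delta$ on $\mathcal N$. These vectors span $\R^n$. Take their absolutely convex hull as the unit ball of $G$.

Suppose that $\tr U=0$ and $\norm U_{\Lop(G,G)}\le1$. Each $Ug_i$ lies in this hull, so for $A\in\mathcal N$,
\[
 |\tr(A^{\mathsf T}UK)|=\frac nN\Big|\sum_i(Ug_i)^{\mathsf T}Ag_i\Big|\le6\delta n.
\]
Thus $|\tr(A^{\mathsf T}U)|\le\beta:=6\delta n+\norm U_1/16$. By duality, $\norm{PU(I-P)}_1\le\beta$ for every orthogonal projection $P$. Consequently $\norm{U-JUJ}_1\le4\beta$ for every symmetry $J=2P-I$. Every orthogonal matrix $O$ is a product of two symmetries, so $\norm{U-OUO^{\mathsf T}}_1\le8\beta$. The Haar average of $OUO^{\mathsf T}$ is zero. Hence $\norm U_1\le8\beta$, that is, $\norm U_1\le96\delta n$.

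A general $U$ reduces to this case, since $|\tr U|\le n\norm U_{\Lop(G,G)}$. For $\K=\C$, complexify $G$ with the norm $\sup_t\norm{x\cos t-y\sin t}_G$. The real and imaginary parts of a matrix $U$ have norm at most $\norm U$ on the real space, and we apply the real case to each.
\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that a linear functional $f_E$ on $\Lop(E,E)$ is given for each normed space $E$ of dimension at most $d$, and that
\[
 |f_E(BA)-f_F(AB)|\le c\norm A\norm B\qquad(A\in\Lop(E,F),\ B\in\Lop(F,E)).
\]
For $T\in\Lop(X,X)$ of rank at most $d$, put $f(T)=f_{T(X)}(T|_{T(X)})$. Then $f$ is homogeneous, and
\begin{align*}
 \Big|f\Big(\sum_iT_i\Big)-\sum_if(T_i)\Big|&\le2c\sum_i\norm{T_i}&&\text{if }\sum_i\rank T_i\le d,\\
 |f(BA)-f(AB)|&\le2c\norm A\norm B&&\text{if }\rank A\le d,
\end{align*}
where $T_i\in\Lop(X,X)$, $A\in\Lop(X,Y)$ and $B\in\Lop(Y,X)$.
\end{lemma}
\begin{proof}
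Homogeneity is clear. Let $T(X)\subset F\subset X$ with $\dim F\le d$. Apply the hypothesis to the inclusion $T(X)\to F$ and to $T\colon F\to T(X)$. This gives
\begin{equation}\label{eq:enlarge}
 |f(T)-f_F(T|_F)|\le c\norm T.
\end{equation}
The first estimate follows by taking $F=\sum_iT_i(X)$. For the second, apply the hypothesis to $F=A(X)$ and $E=B(F)$, and then use \eqref{eq:enlarge} for $AB$.
\end{proof}

The next lemma is the main step. It matters that the constant $2$ in (a) does not depend on $M$ or $\varepsilon$.

\begin{lemma}\label{lem:character}
Let $M\in\N$ and $\varepsilon>0$. For every even $n\ge n_0(M,\varepsilon)$, there are an $n$-dimensional normed space $G$ and a homogeneous scalar function $\chi$, defined on all Banach space endomorphisms of rank at most $Mn$, with the following properties.
\begin{enumerate}
\item[(a)] $|\chi(T)|\le2\rank(T)\norm T$. Moreover, $\chi(T)=0$ if $\rank T<n/2$ or if $T$ acts on a Hilbert space.
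\item[(b)] $\chi(P)\ge0$ for every projection $P$, and $\chi(P)\ge n$ if the range of $P$ is isometric to $G$.
\item[(c)] $|\chi(\sum_iT_i)-\sum_i\chi(T_i)|\le\varepsilon n\sum_i\norm{T_i}$ if $\sum_i\rank T_i\le Mn$.
\item[(d)] $|\chi(BA)-\chi(AB)|\le\varepsilon n\norm A\norm B$ if $\rank A\le Mn$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $R=2M+1$ and choose an integer $L\ge\max\{2,12R^2/\varepsilon\}$. Set $\theta=1/L$ and $\eta=\theta^{L+1}$. Take $G$ from Lemma~\ref{lem:rigid}, with
\[
 2\delta\le(\eta/R)^R,\qquad4MR\delta<\eta.
\]
Let $\dim E\le Mn$. For $a\in\Lop(E,G)$ and $b\in\Lop(G,E)$, put $\langle a,b\rangle=\frac1n\tr(ab)$, so that $|\langle a,b\rangle|\le\norm a\norm b$. Define $\rho_0=1$ and, for $1\le r\le R$,
\[
 \rho_r=\rho_r(E)=\max\big\{|\det(\langle a_p,b_q\rangle)_{p,q=1}^r|:\norm{a_p}\le1,\ \norm{b_q}\le1\big\}.
\]
For each $r$, fix an extremal system $(a_p),(b_q)$, and write $\Gamma=(\langle a_p,b_q\rangle)$.

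We first show that
\begin{equation}\label{eq:mult}
 \rho_r\ge\eta^r\quad\Longrightarrow\quad rn\le2\dim E.
\end{equation}
The singular values of $\Gamma$ are at most $r$, so the smallest is at least $\eta^rr^{1-r}$. The block matrix $\mathbf U=(a_pb_q)_{p,q}$ of order $rn$ factors through $E$, so its kernel has dimension at least $rn-\dim E$. On this kernel, $\Gamma\otimes I-\mathbf U$ is bounded below by $\eta^rr^{1-r}$. By \eqref{eq:rigid},
\[
 (rn-\dim E)\eta^rr^{1-r}\le\norm{\Gamma\otimes I-\mathbf U}_1\le r^2\delta n.
\]
Hence $rn-\dim E\le rn/2$, which proves \eqref{eq:mult}.

If $E$ is a Hilbert space, then
\begin{equation}\label{eq:hilbert}
 \rho_r<\eta^r\qquad(1\le r\le R).
\end{equation}
Indeed, $I_E$ is a sum of $2M$ orthogonal projections $P_s$ of rank at most $n/2$. For contractions $a,b$, the kernel of $aP_sb$ has dimension at least $n/2$, so \eqref{eq:rigid} gives $|\frac1n\tr(aP_sb)|\le2\delta$. Thus $|\langle a,b\rangle|\le4M\delta$ and $\rho_r\le(4Mr\delta)^r$.

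For $1\le l\le L+1$, let $r_l=r_l(E)$ be the least $r\in\{0,\dots,R\}$ that maximizes $\rho_r\theta^{-lr}$. Comparison with $r=0$ gives $\rho_{r_l}\ge\eta^{r_l}$. By \eqref{eq:mult},
\begin{equation}\label{eq:rl}
 r_l\le2\dim E/n\le2M<R.
\end{equation}
Multiplying the inequalities that express the maximality of $r_l$ and of $r_{l+1}$, we get $r_l\le r_{l+1}$.

Using the extremal system of size $r=r_l$, define a linear map $\Pi_{E,l}$ on $\Lop(G,E)$ by
\[
 \Pi_{E,l}b=\sum_qc_q(b)b_q,\qquad c_q(b)=\sum_p(\Gamma^{-1})_{qp}\langle a_p,b\rangle.
\]
It is zero if $r=0$. Cramer's rule and the maximality of $|\det\Gamma|$ give
\begin{equation}\label{eq:cramer}
 |c_q(b)|\le\norm b,\qquad|(\Gamma^{-1})_{qp}|\le\rho_{r-1}/\rho_r.
\end{equation}
If we adjoin $a$ and $b$ to the system, the new determinant is $\det\Gamma\cdot\langle a,b-\Pi_{E,l}b\rangle$. Therefore
\begin{equation}\label{eq:schur}
 |\langle a,b-\Pi_{E,l}b\rangle|\le(\rho_{r+1}/\rho_r)\norm a\norm b.
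\end{equation}
Write $T_*$ for the map $b\mapsto Tb$. For $T\in\Lop(E,E)$, define
\[
 f_{E,l}(T)=\tr(T_*\Pi_{E,l})=\sum_qc_q(Tb_q),\qquad f_E=\frac nL\sum_{l=1}^Lf_{E,l}.
\]
Then $|f_{E,l}(T)|\le r_l\norm T$ and $f_{E,l}(I_E)=r_l$.

Let $A\colon E\to F$ and $B\colon F\to E$ be contractions, where also $\dim F\le Mn$. Call $l\le L$ \emph{good} if $r_l(E)=r_{l+1}(E)$ and $r_l(F)=r_{l+1}(F)$. By \eqref{eq:rl} and monotonicity, at most $2R$ indices are not good. For a good $l$ and either space, the integer $r=r_l$ is a maximizer for both $l$ and $l+1$. Hence
\[
 \rho_{r+1}/\rho_r\le\theta^{l+1},\qquad\rho_{r-1}/\rho_r\le\theta^{-l}\quad(\text{if }r\ge1).
\]
We apply \eqref{eq:cramer} in $E$ and \eqref{eq:schur} in $F$:
\begin{align*}
 |f_{E,l}(BA)-\tr(B_*\Pi_{F,l}A_*\Pi_{E,l})|
 &=\Big|\sum_{p,q}(\Gamma^{-1})_{qp}\langle a_pB,(I-\Pi_{F,l})(Ab_q)\rangle\Big|\\
 &\le R^2\theta.
\end{align*}
Interchanging $E$ and $F$ and using the cyclicity of $\tr$, we obtain $|f_{E,l}(BA)-f_{F,l}(AB)|\le2R^2\theta$. For the other indices this difference is at most $2R$. Thus
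\begin{equation}\label{eq:almost}
 |f_E(BA)-f_F(AB)|\le n(2R^2\theta+4R^2/L)\le\varepsilon n/2.
\end{equation}

Let $\chi$ be the function given by Lemma~\ref{lem:extend}. It satisfies (c) and (d). Property (a) follows from \eqref{eq:hilbert} and \eqref{eq:rl}. Finally, $f_E(I_E)=\frac nL\sum_{l\le L}r_l\ge0$. If $E$ is isometric to $G$, then $\rho_1=1$, so every $r_l$ is at least $1$. This proves (b).
\end{proof}

Estimate \eqref{eq:almost} holds for all choices of extremal systems, even when $E=F$. The trace constructed from $\chi$ will therefore not depend on these choices.

For $z=(z_k)_{k\ge0}$, define $\widehat z_n=2^{-k}z_k$ for $2^k\le n<2^{k+1}$. Put
\[
 Z=\{z:\widehat z\in\sa\},\qquad\norm z_Z=\norm{\widehat z}_\sa.
\]
This is a solid quasi-Banach space containing the finitely supported sequences. Repeating each term of a sequence twice is a bounded operation on $\sa$. Hence the shift $\sigma z=(0,z_0,z_1,\dots)$ is bounded on $Z$, and
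\[
 x^\sharp:=(2^kx_{2^k})_{k\ge0}\in Z\qquad(x\in\sa^\downarrow).
\]
Conversely, every $z\in Z$ satisfies $|z|\le x^\sharp$ with $x=(\widehat z)^*$. By the Aoki--Rolewicz theorem, a series in $Z$ converges if the quasi-norms of its terms decay geometrically. In particular,
\begin{equation}\label{eq:gauss}
 \sum_{l\ge0}2^{-l^2}\sigma^lz\in Z\qquad(z\in Z).
\end{equation}

\begin{lemma}\label{lem:window}
Let $0\le\kappa(k)\le k$ be integers with $k-\kappa(k)\to\infty$, and put $(\Sigma z)_k=\sum_{j=\kappa(k)}^kz_j$. If condition \textup{(ii)} of Theorem~\ref{thm:A} holds, then $\Sigma x^\sharp\notin Z$ for some $x\in\sa^\downarrow$.
\end{lemma}
\begin{proof}
Otherwise $\Sigma$ maps $Z$ into $Z$, and it is bounded by the closed graph theorem. Choose an integer $L\ge2\norm\Sigma^2$, and $K$ such that $k-\kappa(k)\ge L$ for $k\ge K$. Let $Z_K$ be the cone of nonnegative elements of $Z$ that vanish for $k<K$. It is invariant under $\sigma$, and $\Sigma z\ge\sum_{l=0}^L\sigma^lz$ for $z\in Z_K$. Hence
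\[
 \Sigma^2z\ge\Big(\sum_{l=0}^L\sigma^l\Big)^2z\ge(L+1)\sigma^Lz,\qquad\norm{\sigma^Lz}_Z\le\tfrac12\norm z_Z\qquad(z\in Z_K).
\]
Let $x\in\sa^\downarrow$. Since $\sigma^Kx^\sharp\in Z_K$, the series $\sum_{l\ge0}\sigma^lx^\sharp$ converges in $Z$. Its sum is $(\sum_{j\le k}x_j^\sharp)_{k\ge0}$. For $2^k\le n<2^{k+1}$,
\[
 \frac1n(x_1+\dots+x_n)\le2^{-k}\sum_{j\le k}x_j^\sharp.
\]
So the arithmetic means of $x$ belong to $\sa$, contrary to (ii).
\end{proof}

Let $E$ be a finite-dimensional normed space. Let $|\cdot|_J$ and $|\cdot|_L$ be the Hilbert norms whose unit balls are, respectively, the ellipsoid of largest volume inside the unit ball of $E$ and the ellipsoid of smallest volume containing it. Choose a basis $(e_i)$ that is orthonormal for $|\cdot|_L$ and orthogonal for $|\cdot|_J$. Define
\[
 \Lambda_Ee_i=s_ie_i,\qquad s_i=\log|e_i|_J.
\]
The operator $\Lambda_E$ does not depend on the basis, and $0\le s_i\le\log\dim E$ by John's theorem. It is zero for a Hilbert space. The two ellipsoids of $\ell_p^d$ are Euclidean balls, by uniqueness and symmetry. Therefore
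\begin{equation}\label{eq:lp}
 \Lambda_{\ell_p^d}=|1/p-1/2|(\log d)I.
\end{equation}

\begin{lemma}\label{lem:ellipsoid}
Let $\dim E,\dim F\le d$, and let $h\colon[0,\infty)\to\K$ be Lipschitz. For $T\in\Lop(E,E)$, $A\in\Lop(E,F)$ and $B\in\Lop(F,E)$,
\begin{gather*}
 |\tr(Th(\Lambda_E))|\le d\norm T\max_i|h(s_i)|,\\
 |\tr(BAh(\Lambda_E))-\tr(ABh(\Lambda_F))|\le\operatorname{Lip}(h)\,d\norm A\norm B.
\end{gather*}
\end{lemma}
\begin{proof}
We may assume that the operators are contractions. Let $u$ and $v$ be isometries from Euclidean spaces onto $(E,|\cdot|_J)$ and $(F,|\cdot|_J)$. The forms $Q_0=vv^*$ and $Q_1=(Au)(Au)^*$ on $F^*$ are both dominated by the square of the norm of $F^*$, and so are their convex combinations. By the maximality of the volume, $\log\det((1-t)Q_0+tQ_1)$ has its maximum over $[0,1]$ at $t=0$. Differentiation gives
\[
 \norm{v^{-1}Au}_2^2=\tr(Q_0^{-1}Q_1)\le d.
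\]
Thus a contraction has Hilbert--Schmidt norm at most $\sqrt d$ for the norms $|\cdot|_J$. By duality, the same holds for the norms $|\cdot|_L$. In particular, the moduli of the diagonal entries of $T$ in the basis $(e_i)$ have sum at most $d$. This proves the first estimate.

Let $t_j$ be the eigenvalues of $\Lambda_F$, and let $(a_{ji})$ and $(b_{ij})$ be the matrices of $A$ and $B$ in the chosen bases. Each of the four sums
\[
 \sum|a_{ji}|^2,\quad\sum|a_{ji}|^2e^{2(t_j-s_i)},\quad\sum|b_{ij}|^2,\quad\sum|b_{ij}|^2e^{2(s_i-t_j)}
\]
is at most $d$. By the Cauchy--Schwarz inequality, $\sum|a_{ji}b_{ij}|\cosh(s_i-t_j)\le d$. The difference of the traces equals $\sum a_{ji}b_{ij}(h(s_i)-h(t_j))$, and $|s|\le\cosh s$.
\end{proof}

For the last lemma, let $\sa$ and $\mathcal V$ be as in Theorem~\ref{thm:C}. Fix $S,T\in\mathcal V$, and write $\lambda_n(w)=\lambda_n(w_1S+w_2T)$ for $w\in\C^2$.

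\begin{lemma}\label{lem:psh}
\textup{(a)} If $\psi\colon\C\to\R$ is continuous, subharmonic and zero near the origin, then $\sum_n\psi(\lambda_n(w))$ is continuous and plurisubharmonic on $\C^2$.

\textup{(b)} There is $y\in\sa$ such that $|\lambda_n(w)|\le y_n$ for all $n$ and all $|w|\le4$.
\end{lemma}
\begin{proof}
Fix $w_0$ and a small circle about the origin that avoids the corresponding spectrum. Near $w_0$, the Riesz projection for the spectrum outside this circle is holomorphic in $w$ and has constant finite rank. The eigenvalues outside the circle are thus the roots of a monic polynomial with holomorphic coefficients. It follows that the sum in (a) and each $|\lambda_n(w)|$ are continuous. On a complex line, the roots are locally holomorphic outside a discrete set. The sum is subharmonic there, and hence everywhere by continuity. This proves (a).

For (b), put
\begin{equation}\label{eq:Nt}
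 N_t(w)=\sum_n\log^+\frac{|\lambda_n(w)|}t,\qquad\gamma_n(w)=|\lambda_1(w)\cdots\lambda_n(w)|^{1/n}.
\end{equation}
Then $\gamma_n$ is continuous, $|\lambda_n|\le\gamma_n$, and $\gamma_n(\zeta w)=|\zeta|\gamma_n(w)$. Moreover,
\[
 n\log\gamma_n(w)=\inf_{s\in\C}\big(N_1(e^{-s}w)+n\operatorname{Re}s\big).
\]
The expression in parentheses is plurisubharmonic in $(w,s)$ and independent of $\operatorname{Im}s$. By Kiselman's minimum principle \cite{Kiselman}, its infimum over $s$ is plurisubharmonic or identically $-\infty$. Hence $\gamma_n^r$ is plurisubharmonic, where $r$ is the exponent in the definition of regularity.

Quasi-Banach ideals are stable under geometric means \cite[Proposition~3.2]{Kalton}, so $\gamma(w)=(\gamma_n(w))_n\in\sa$ for every $w$. By Baire's theorem, some set $\{w:\norm{\gamma(w)}_\sa\le m\}$ is dense in a ball $B$. Let $u_n^r$ be the mean of $\gamma_n^r$ over $B$. These means are limits of Riemann sums with nodes in the dense set, so $u\in\sa$ by regularity.

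By the submean inequality, $\gamma_n\le16^{1/r}u_n$ on the concentric ball of half the radius. That ball contains a disc $\{v+\xi v':|\xi|\le1\}$ with $v,v'$ linearly independent. By homogeneity, the same bound holds at $\zeta v+\xi v'$ for $|\zeta|=|\xi|=1$. By the maximum principle, it holds for $|\zeta|,|\xi|\le1$. These points form a neighbourhood of the origin, so a multiple of $u$ serves as $y$.
\end{proof}

\section{Proof of Theorem A}
\begin{proof}
The implication (iii)$\Rightarrow$(i) is immediate, since the zero trace is spectral.

Suppose that (ii) fails, and let $0\ne T\in\A_\sa(X,X)$. Let $W$ be the diagonal operator on $\ell_2(X)$ having $2^l$ entries equal to $2^{-l}T$ for each $l\ge0$. Fix $N$ and put $t=\frac1N\sum_{n\le N}a_n(T)$. An entry $2^{-l}T$ can be approximated within $2t$ by an operator of rank at most $\#\{n:a_n(T)>2^lt\}$. The total rank is at most
\[
 \sum_{n:\,a_n(T)>t}\frac{2a_n(T)}t\le2N.
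\]
Hence $a_{2N+1}(W)\le2t$, and $W$ belongs to $\A_\sa$. Since $W$ is similar to $T\oplus\frac12W\oplus\frac12W$, every trace satisfies $\tau(W)=\tau(T)+\tau(W)$. Thus $\tau(T)=0$, which proves (i)$\Rightarrow$(ii).

Assume now that (ii) holds.

\smallskip\noindent\emph{Choice of scales.} For integers $0=k_0<k_1<\cdots$, put
\[
 d_m=k_{m+3}-k_{m-1},\qquad M_m=2^{d_m},\qquad\varepsilon_m=2^{-2d_m-d_m^2}.
\]
Let the gaps $k_{m+1}-k_m$ tend to infinity so slowly that $2^{k_m}\ge n_0(M_m,\varepsilon_m)$ for all $m\ge m_0$, where $m_0\ge1$. This is achieved by keeping the gap constant for long enough before each increase by one. For $m\ge m_0$, apply Lemma~\ref{lem:character} with $M_m$, $\varepsilon_m$ and $n=2^{k_m}$. We obtain a space $G_m$ and a function $\chi^{(m)}$. For $k_{m+1}\le k<k_{m+2}$, set
\[
 \chi_k=\chi^{(m)},\qquad\kappa(k)=k_m,\qquad\beta(k)=k_{m-1}.
\]
For the finitely many remaining $k$, put $\kappa(k)=k$. Then $k-\kappa(k)\to\infty$. Given any constant $C$, for all large $k$ the function $\chi_k$ is defined on operators of rank at most $C2^k$ and vanishes on those of rank at most $C2^{\beta(k)}$. Since $Z$ contains the finitely supported sequences, we may ignore finitely many $k$ throughout.

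For $x\in\sa^\downarrow$ and $k,m$ as above, put
\[
 e_k(x)=\varepsilon_m2^{k_m+d_m}x_{2^{\beta(k)}}.
\]
With $l=k-\beta(k)\le d_m$, we have $e_k(x)\le2^{-l^2}x^\sharp_{k-l}$. By \eqref{eq:gauss},
\begin{equation}\label{eq:error}
 (e_k(x))_k\in Z.
\end{equation}
If Lemma~\ref{lem:character}(c) is applied to $O(2^{d_m})$ operators of norm $O(x_{2^{\beta(k)}})$, the error is $O(e_k(x))$. The same is true of (d) when $\norm A\norm B=O(x_{2^{\beta(k)}})$.

\smallskip\noindent\emph{A vector-valued trace.} Call $(F_k)_{k\ge0}$ \emph{admissible} for an operator $T$ if
\[
 \rank F_k=O(2^k),\qquad\norm{T-F_k}\le x_{2^k}\quad\text{for some }x\in\sa^\downarrow.
\]
Every $T\in\A_\sa(X,Y)$ has an admissible sequence, with $\rank F_k<2^k$ and $x_n=2a_n(T)$. For $T\in\A_\sa(X,X)$, define
\[
 \Theta_k=\chi_k(F_k-F_{\beta(k)}),\qquad\Theta_X(T)=(\Theta_k)_k+Z\in\K^{\{0,1,\dots\}}/Z.
\]
Note that $\norm{F_k-F_{\beta(k)}}\le2x_{2^{\beta(k)}}$. By Lemma~\ref{lem:character}(c) and \eqref{eq:error}, the class of $(\Theta_k)$ depends linearly on the admissible sequence. If $(F_k)$ is admissible for the zero operator, then
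\[
 \Theta_k=\chi_k(F_k)-\chi_k(F_{\beta(k)})+O(e_k(x)).
\]
The second term vanishes for large $k$, and the first is $O(x_k^\sharp)$ by Lemma~\ref{lem:character}(a). So the class is zero. It follows that $\Theta_X$ is well defined and linear.

If $(F_k)$ is admissible for $A$, then $(BF_k)$ and $(F_kB)$ are admissible for $BA$ and $AB$. By Lemma~\ref{lem:character}(d) and \eqref{eq:error}, $\Theta_X(BA)=\Theta_Y(AB)$. By Lemma~\ref{lem:character}(a), $\Theta_H=0$ for every Hilbert space $H$. If $T$ has finite rank, the constant sequence $F_k=T$ shows that $\Theta_X(T)=0$.

\smallskip\noindent\emph{The trace is not zero.} Fix $x\in\sa^\downarrow$. For $m\ge m_0$ and $k_m\le j<k_{m+2}$, let $E_{m,j}$ be the $\ell_2$-sum of $2^{j-k_m}$ copies of $G_m$. Thus $\dim E_{m,j}=2^j$, and each $j$ occurs for at most two values of $m$. Let $X$ be the $\ell_2$-sum of all the $E_{m,j}$, and let $T_x$ act on $E_{m,j}$ as multiplication by $x_{2^j}$.

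Let $F_k$ agree with $T_x$ on the summands with $j\le k$ and vanish on the others. Then $\rank F_k<2^{k+2}$ and $\norm{T_x-F_k}\le x_{2^{k+1}}$. Hence $T_x\in\A_\sa(X,X)$ and $(F_k)$ is admissible.

Let $k_{m+1}\le k<k_{m+2}$. We split $F_k-F_{\beta(k)}$ into nonnegative multiples of coordinate projections. Use one term for each copy of $G_m$ in $E_{m,k_m},\dots,E_{m,k}$, and one term for each other summand that occurs. There are at most $2^{d_m+1}$ terms, each of norm at most $x_{2^{\beta(k)}}$. By Lemma~\ref{lem:character}(b) and (c), for large $k$,
\begin{equation}\label{eq:lower}
 \operatorname{Re}\Theta_k\ge\sum_{j=k_m}^k2^{j-k_m}x_{2^j}2^{k_m}-2e_k(x)=(\Sigma x^\sharp)_k-2e_k(x).
\end{equation}
Choose $x$ by Lemma~\ref{lem:window}. Since $Z$ is solid, \eqref{eq:error} and \eqref{eq:lower} imply that $\Theta_X(T_x)\ne0$. Compose $\Theta$ with a linear functional that is nonzero at this class. We obtain a singular trace $\tau$ that vanishes on Hilbert spaces and has $\tau_X(T_x)\ne0$.

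Replacing each $G_m$ by a Hilbert space of the same dimension turns $T_x$ into a Hilbert space operator in $\A_\sa$ with the same eigenvalues. Its trace is zero, so $\tau$ is not spectral. This proves (iii).

\smallskip\noindent\emph{The weak ideals.} Let $\sa=\ell_{p,\infty}$ with $0<p\le1$, and let $x_n=n^{-1/p}$. Then $x_k^\sharp=2^{-k(1/p-1)}$ is nonincreasing, and $Z$ consists of the sequences that are $O(x_k^\sharp)$. Put $w=\Sigma x^\sharp$. Since $w_k\ge(k-\kappa(k))x_k^\sharp$, we have $z_k/w_k\to0$ for every $z\in Z$.

Suppose that $\norm T_{p,\infty}\le1$, and choose $F_j$ with $\rank F_j<2^j$ and $\norm{T-F_j}\le2x_{2^j}$. Split $F_k-F_{\beta(k)}$ into the differences $F_j-F_{j-1}$. By Lemma~\ref{lem:character}(a), $\chi_k$ vanishes at those with $j\le\kappa(k)-2$. At the others, its modulus is at most $C_px_j^\sharp$. Hence
\[
 |\Theta_k|\le C_p\sum_{j=\kappa(k)-1}^kx_j^\sharp+O(e_k(x)),\qquad\limsup_k\frac{|\Theta_k|}{w_k}\le C_p'.
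\]
For a free ultrafilter $\mathcal U$, the formula $\tau_X(T)=\lim_{k\to\mathcal U}\Theta_k/w_k$ therefore defines a bounded singular trace that vanishes on Hilbert spaces. By \eqref{eq:lower}, $\operatorname{Re}\tau_X(T_x)\ge1$.
\end{proof}

\section{Proof of Theorem B}
\begin{proof}
Let $h\colon[0,1]\to\K$ be Lipschitz, and extend it by $h(1)$ to $[1,\infty)$. For $k\ge1$, put $h_k(s)=h(s/(k\log2))$. For an endomorphism $T$ with finite-dimensional range $E$, define
\[
 f_k(T)=\tr\big(T|_E\,h_k(\Lambda_E)\big).
\]
By Lemma~\ref{lem:ellipsoid},
\begin{equation}\label{eq:fk}
 |f_k(T)|\le\norm h_\infty\rank(T)\norm T.
\end{equation}
Since $\operatorname{Lip}(h_k)=O(1/k)$, Lemmas~\ref{lem:extend} and \ref{lem:ellipsoid} show that $f_k$ is additive and cyclic up to $O(1/k)$ on operators of rank $O(2^k)$ and norm $O(2^{-k})$. For $0\le s\le Ck$, we have $|h_{k+1}(s)-h_k(s)|=O(1/k)$. So for such operators also
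\begin{equation}\label{eq:step}
 f_{k+1}(T)-f_k(T)=O(1/k).
\end{equation}

Fix a free ultrafilter $\mathcal U$. For $T\in\A_{1,\infty}(X,X)$, choose $F_k$ with $\rank F_k=O(2^k)$ and $\norm{T-F_k}=O(2^{-k})$. Put
\[
 \tau_X^h(T)=\lim_{K\to\mathcal U}\frac1{K\log2}\sum_{k=1}^Kf_k(F_k-F_{k-1}).
\]
The terms of the sum are bounded, by \eqref{eq:fk}. Errors of size $O(1/k)$ add up to $O(\log K)$, so the limit depends linearly on $(F_k)$. If $T=0$, the sum equals
\[
 f_K(F_K)-f_1(F_0)+\sum_{k=1}^{K-1}\big(f_k(F_k)-f_{k+1}(F_k)\big)+O(\log K).
\]
This is $O(\log K)$, by \eqref{eq:fk} and \eqref{eq:step}. Hence $\tau_X^h$ is well defined and linear. As in the preceding section, it satisfies \eqref{eq:trace} and vanishes on finite-rank operators.

Take $\rank F_k<2^k$ and $\norm{T-F_k}\le2^{1-k}\norm T_{1,\infty}$. Then \eqref{eq:fk} gives
\[
 |\tau_X^h(T)|\le\frac{12}{\log2}\norm h_\infty\norm T_{1,\infty}.
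\]
The value $\tau_X^h(T)$ is linear in $h$, and Lipschitz functions are dense in $C[0,1]$. So there is a unique measure $\mu_X(T)$ with $\tau_X^h(T)=\int h\,d\mu_X(T)$. The maps $\mu_X$ have the general properties stated in the theorem.

Property (a) holds because $\Lambda_E=0$ when $E$ is a Hilbert space. For (b), put $t=|1/p-1/2|$, and let $F_k$ be the truncation of $D$ to the coordinates $n<2^{k+1}$. The range of $F_k-F_{k-1}$ is $\ell_p^{2^k}$. By \eqref{eq:lp},
\[
 f_k(F_k-F_{k-1})=h(t)\sum_{n=2^k}^{2^{k+1}-1}\frac1n\longrightarrow h(t)\log2.
\]
Thus $\mu_{\ell_p}(D)=\delta_t$. The last assertion of the theorem follows by taking
\[
 \tau_X(T)=\sum_{1\le p\le2}\phi(p)\,\mu_X(T)(\{1/p-1/2\}).
\]

For (c), let $k\ge1$, $d=2^k$, $\zeta=e^{i\pi/d}$ and $E_k=\ell_p^d\oplus_p\ell_2^d$. Index the coordinates by $0\le j<2d$, and put $D_k=\diag(\zeta^j)$. Let $u_j=d^{-1/p}$ for $j<d$ and $u_j=d^{-1/2}$ for $j\ge d$, and let $v_j=\zeta^j/(2du_j)$. The rank-one operator $R_k=uv^{\mathsf T}$ has norm at most $2$ on $E_k$. By partial fractions,
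\[
 \det(\lambda I-D_k+R_k)=(\lambda^{2d}-1)\Big(1+\frac1{2d}\sum_j\frac{\zeta^j}{\lambda-\zeta^j}\Big)=\lambda^{2d}.
\]
On $X=(\bigoplus_kE_k)_{\ell_p}$, the operator $Q=\bigoplus_k2^{-k}(D_k-R_k)$ belongs to $\A_{1,\infty}$. Its blocks are nilpotent, so it has no nonzero eigenvalue. Being compact, it is quasinilpotent.

We compute $\mu_X(Q)$ by truncating to the first $k$ blocks. By \eqref{eq:fk}, the operator $\bigoplus_k2^{-k}R_k$ contributes zero. Split $\bigoplus_k2^{-k}D_k$ into its parts on the spaces $\ell_p^d$ and $\ell_2^d$. Since $\frac1d\sum_{j<d}\zeta^j\to2i/\pi$ and $\sum_{j<2d}\zeta^j=0$, formula \eqref{eq:lp} gives
\[
 \mu_X(Q)=\frac{2i}{\pi\log2}(\delta_t-\delta_0)\ne0.
\]
Finally, $X$ is isomorphic to $\ell_p$ for $1<p<\infty$ \cite{Pelczynski}.
\end{proof}

\section{Proof of Theorem C}
\begin{proof}
We use the following case of \cite[Theorem~3.3]{Kalton}. An operator $A\in\A_\sa(\ell_2,\ell_2)$ is a finite sum of commutators of members of this ideal with bounded operators if there is $y\in\sa$ such that
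\begin{equation}\label{eq:kalton}
 \Big|\sum_{|\lambda_n(A)|\ge t}\lambda_n(A)\Big|\le t\sum_n\log^+\frac{|y_n|}t\qquad(t>0).
\end{equation}
A constant factor on the right is harmless, since the terms of $y$ may be repeated.

The functional $\varphi$ is unitarily invariant. So $\varphi(\diag\lambda(T))$ does not depend on the ordering of the eigenvalues, and it is homogeneous in $T$. To prove additivity, fix $S,T\in\mathcal V$ and $t>0$, and use the notation of Lemma~\ref{lem:psh} and \eqref{eq:Nt}. With $y$ from Lemma~\ref{lem:psh}(b),
\begin{equation}\label{eq:m}
 m:=\sup_{|w|\le4}N_t(w)\le\sum_n\log^+\frac{y_n}t.
\end{equation}
Define
\[
 f(\lambda)=\begin{cases}\lambda-t^2/\bar\lambda,&|\lambda|>t,\\0,&|\lambda|\le t,\end{cases}
 \qquad F(w)=\sum_nf(\lambda_n(w)).
\]
For $|c|=1$, the function $2t\log^+(|\lambda|/t)+\operatorname{Re}(cf(\lambda))$ is continuous and is harmonic off the circle $|\lambda|=t$. At $te^{i\theta}$, its radial derivative jumps by $2+2\operatorname{Re}(ce^{i\theta})\ge0$. It is therefore subharmonic. By Lemma~\ref{lem:psh}(a), $2tN_t+\operatorname{Re}(cF)$ is plurisubharmonic. Since $c$ is arbitrary and $N_t\ge0$,
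\begin{equation}\label{eq:mean}
 \Big|F(a)-\frac1{2\pi}\int_0^{2\pi}F(a+e^{i\theta}b)\,d\theta\Big|\le2tm\qquad(|a|+|b|\le4).
\end{equation}
For $|w|\le\sqrt2$, the number of $n$ with $|\lambda_n(w)|\ge t$ is at most $N_t(ew)\le m$. Also, $|f(\lambda)-\lambda|\le t$ for all $\lambda$. Hence, for such $w$ and $|\zeta|\le1$,
\begin{equation}\label{eq:homog}
 \Big|F(w)-\sum_{|\lambda_n(w)|\ge t}\lambda_n(w)\Big|\le tm,\qquad|F(\zeta w)-\zeta F(w)|\le2tm.
\end{equation}

Let $\nu$ be the normalized surface measure on the unit sphere of $\C^2$, and define the linear functional
\[
 \ell(a)=2\int F(w)(a_1\bar w_1+a_2\bar w_2)\,d\nu(w).
\]
For a unit vector $a$, choose a unit vector $b$ orthogonal to it and write $w=\zeta a+\xi b$. The measure $\nu$ is invariant under rotations of $\xi$, and $\int|\zeta|^2\,d\nu=1/2$. By \eqref{eq:mean} and \eqref{eq:homog},
\[
 \ell(a)=2\int F(\zeta a+\xi b)\bar\zeta\,d\nu=2\int F(\zeta a)\bar\zeta\,d\nu+O(tm)=F(a)+O(tm),
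\]
with absolute constants. By \eqref{eq:homog}, this estimate extends to $a=(1,1)$. Since $\ell$ is linear,
\[
 F(1,1)-F(1,0)-F(0,1)=O(tm).
\]
Together with \eqref{eq:m} and \eqref{eq:homog}, this shows that
\[
 A=\diag\lambda(S+T)\oplus(-\diag\lambda(S))\oplus(-\diag\lambda(T))
\]
satisfies \eqref{eq:kalton} up to an absolute constant. Thus $\varphi(A)=0$, which is the required additivity.

Finally, for any operators $A\colon X\to Y$ and $B\colon Y\to X$, the products $BA$ and $AB$ have the same nonzero eigenvalues with the same algebraic multiplicities. This gives \eqref{eq:trace} on every operator ideal as in the statement.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Anderson} J. H. Anderson, \emph{Commutators in ideals of trace class operators II}, Indiana Univ. Math. J. \textbf{35} (1986), 373--378.
\bibitem{APRS} G. Ara\'ujo, D. Pellegrino, A. Raposo Jr. and J. Santos, \emph{Pietsch's favourite problem on singular traces}, arXiv:2611.34559.
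\bibitem{Dixmier} J. Dixmier, \emph{Existence de traces non normales}, C. R. Acad. Sci. Paris \textbf{262} (1966), A1107--A1108.
\bibitem{DFWW} K. Dykema, T. Figiel, G. Weiss and M. Wodzicki, \emph{Commutator structure of operator ideals}, Adv. Math. \textbf{185} (2004), 1--79.
\bibitem{DK} K. J. Dykema and N. J. Kalton, \emph{Spectral characterization of sums of commutators II}, J. Reine Angew. Math. \textbf{504} (1998), 127--137.
\bibitem{Gluskin} E. D. Gluskin, \emph{Diameter of the Minkowski compactum is approximately equal to $n$}, Funct. Anal. Appl. \textbf{15} (1981), 57--58.
\bibitem{GT} S. A. Goreinov and E. E. Tyrtyshnikov, \emph{The maximal-volume concept in approximation by low-rank matrices}, Contemp. Math. \textbf{280} (2001), 47--51.
\bibitem{Kalton} N. J. Kalton, \emph{Spectral characterization of sums of commutators I}, J. Reine Angew. Math. \textbf{504} (1998), 115--125; arXiv:math/9709209.
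\bibitem{Kiselman} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. \textbf{49} (1978), 137--148.
\bibitem{Mankiewicz} P. Mankiewicz, \emph{A superreflexive Banach space $X$ with $L(X)$ admitting a homomorphism onto the Banach algebra $C(\beta\N)$}, Israel J. Math. \textbf{65} (1989), 1--16.
\bibitem{NPS} D. N\'u\~nez-Alarc\'on, D. Pellegrino and D. M. Serrano-Rodr\'iguez, \emph{Spectral traces and tracelessness on Banach space operator ideals}, arXiv:2612.00470.
\bibitem{Pelczynski} A. Pe{\l}czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. \textbf{19} (1960), 209--228.
\bibitem{Pietsch2017} A. Pietsch, \emph{Traces on operator ideals and related linear forms on sequence ideals (Part IV)}, in: Large Truncated Toeplitz Matrices, Toeplitz Operators, and Related Topics, Birkh\"auser/Springer, 2017.
\bibitem{Pietsch2023} A. Pietsch, \emph{Traces on operator ideals defined over the class of all Banach spaces and related open problems}, Integral Equations Operator Theory \textbf{95} (2023), Article 11.
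\bibitem{RW} R. Rochberg and G. Weiss, \emph{Derivatives of analytic families of Banach spaces}, Ann. of Math. \textbf{118} (1983), 315--347.
\bibitem{SZ} F. Sukochev and D. Zanin, \emph{Which traces are spectral?}, Adv. Math. \textbf{252} (2014), 406--428.
\bibitem{Szarek} S. J. Szarek, \emph{The finite dimensional basis problem with an appendix on nets of Grassmann manifolds}, Acta Math. \textbf{151} (1983), 153--179.
\bibitem{White} M. C. White, \emph{Analytic multivalued functions and spectral trace}, Math. Ann. \textbf{304} (1996), 669--683.
\end{thebibliography}
\end{document}
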